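\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Wb}{\overline{W}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Combinatorial realization of the flow category]{Combinatorial realization of the Morse flow category on barycentric subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given a Morse--Smale gradient on a closed manifold and any $C^1$-triangulation, we construct on every sufficiently iterated barycentric subdivision a Morse matching whose flow category is isomorphic to the smooth one.
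Thus the spaces of broken trajectories are realized combinatorially in all dimensions, up to homeomorphisms which respect concatenation.
Gallais' realization of the Thom-Smale complex is the zero-dimensional part of this statement.
As an application, every boundary of a compact parallelizable manifold of dimension at least two is a moduli space of an optimal matching on a product of two spheres.
\end{abstract}

\maketitle

\section{Introduction}
In Forman's discrete Morse theory \cite{Forman}, the role of a gradient is played by an acyclic matching $V$ of the cells of a complex.
Gallais \cite{Gallais} proved that a generic Morse function on a closed oriented manifold can be imitated by such a matching on a suitable $C^1$-triangulation: critical points correspond to critical cells, and trajectories between critical points of consecutive indices correspond, with their signs, to $V$-paths.
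Benedetti \cite{BenedettiSmoothing} repaired a gap in the argument, and showed that the numbers of critical points can be realized on an iterated barycentric subdivision of a prescribed triangulation.
Zhukova \cite{Zhukova} showed how to carry a matching, with its $V$-paths, to the barycentric subdivision.
These results do not concern trajectories whose index drops by two or more.

Such trajectories come in families.
Once compactified, these families are the morphism spaces of the flow category of Cohen, Jones and Segal \cite{CJS}.
This category determines the homotopy type of the manifold (see \cite{CalleLiu}), and Fourel \cite{Fourel} has identified it, as an $\infty$-category, with a category of exit paths.
Discrete flow categories were introduced by Nanda, Tamaki and Tanaka \cite{NTT} and by Nanda \cite{Nanda}, who proved that they determine the homotopy type of the complex.
For simplicial complexes, Hem \cite{Hem} showed that Nanda's morphism posets come from regular CW-complexes, and Bleau \cite{Bleau} constructed one-dimensional discrete moduli spaces.
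To our knowledge, it was not known whether every smooth flow category is a discrete one, even up to homotopy.

We prove that it is, up to isomorphism of topological categories (Theorem \ref{theo:main}).
The triangulation can be prescribed up to barycentric subdivisions, the matching respects the decomposition into descending manifolds, and the manifold need not be orientable.
Gallais' theorem is not used.
The proof has three steps.
We first deform the flow into an o-minimal one, and cut the manifold into cells built from small cells of the moduli spaces.
We then show that a matching adapted to these cells has moduli spaces which are homotopy equivalent to the smooth ones, with small control.
Finally, controlled topology turns these equivalences into homeomorphisms.
The isomorphism we obtain is only topological, and we give no estimate for the number of subdivisions.

Here is the plan of the paper.
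Section \ref{section:discrete} describes the discrete flow category and proves that its morphism spaces are manifolds.
Section \ref{section:relation} contains the statement and the proof of the realization theorem.
In section \ref{section:application}, we construct optimal matchings with prescribed moduli spaces, and deduce that the number of subdivisions must depend on the gradient.

\section{Discrete Morse theory}\label{section:discrete}
\subsection{Posets and flow categories}
All posets and complexes are finite.
We write $|P|$ for the realization of the order complex of a poset $P$, and we use the natural identification $|P\times Q|=|P|\times|Q|$.
A regular cell complex is identified with the poset of its non-empty open cells.
We need two standard facts.
\begin{enumerate}
\item[(P1)] (Quillen, see \cite[Theorem 10.5]{Bjorner}.) Let $\omega:P\to Q$ preserve or reverse the order. If all the $\omega^{-1}(Q_{\geq u})$, or all the $\omega^{-1}(Q_{\leq u})$, are contractible, then $|\omega|$ is a homotopy equivalence.
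\item[(P2)] If $P$ and $Q$ have greatest elements, then $|P\times Q-\{\max\}|$ is PL homeomorphic to the join $|P-\{\max\}|*|Q-\{\max\}|$, since links in a product are joins. The same holds for least elements.
\end{enumerate}

\begin{lemma}\label{lemma:star}
Let $N$ be a regular cell complex which is a manifold, with boundary a subcomplex, and let $c$ be a cell.
If an upper set $U\subset N_{\geq c}$ contains all the interior cells of $N_{\geq c}$, then $U$ is contractible.
\end{lemma}

\begin{proof}
The union of the open cells of an upper set is an open subset of $N$, which deformation retracts onto the order complex of this upper set.
Being a manifold with boundary, it is homotopy equivalent to its intersection with $N-\partial N$.
This intersection is the same for $U$ and for $N_{\geq c}$, and $|N_{\geq c}|$ is a cone.
\end{proof}

\begin{definition}
A \emph{flow category} is a topologically enriched category $\F$ with finitely many objects, each having an integer index, such that
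\begin{enumerate}
\item $\F(p,p)=\{1\}$,
\item for $p\neq q$, $\F(p,q)$ is a compact topological manifold with boundary, possibly empty, of dimension $\ind p-\ind q-1$, whose interior is the set of indecomposable morphisms,
\item every morphism other than an identity is a product of indecomposable morphisms in exactly one way.
\end{enumerate}
An \emph{isomorphism} consists of an index-preserving bijection of the objects and of homeomorphisms of the morphism spaces which commute with products.
\end{definition}

Products are written from left to right.
By (3), each product map $\F(p,p')\times\F(p',q)\to\F(p,q)$ is an embedding.

\subsection{Morse matchings and itineraries}
Let $L$ be a simplicial complex.
A \emph{matching} $V$ is a set of disjoint pairs $\{\sigma<\tau\}$ with $\dim\tau=\dim\sigma+1$; we write $\tau=V(\sigma)$.
The unmatched simplices are \emph{critical}.
A \emph{$V$-path} is a sequence of simplices $\sigma_0,\ldots,\sigma_l$ in which $\sigma_{i+1}\neq\sigma_i$ is a hyperface of $V(\sigma_i)$.
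We call $V$ a \emph{Morse matching} if $\sigma_l\ne\sigma_0$ for every $V$-path with $l>0$.

A \emph{block} is a matched pair or a single critical simplex.
The blocks of a Morse matching can be totally ordered so that the faces of a simplex lie in its own block or in later ones \cite[Theorem 11.2]{Kozlov}.
We fix a Morse matching $V$ and such an order.

\begin{definition}
An \emph{itinerary} from a critical simplex $\kappa$ is a sequence
\[
\gamma=\big((\alpha_1,\beta_1),\ldots,(\alpha_l,\beta_l)\big),\qquad l\geq 0,
\]
where the \emph{entry} $\alpha_i$ and the \emph{exit} $\beta_i$ belong to the same block $B_i$, and where $B_i\neq B_{i-1}$ and $\beta_{i-1}>\alpha_i$ for $1\leq i\leq l$.
Here $\beta_0=\kappa$ and $B_0=\{\kappa\}$.
The set of itineraries from $\kappa$ is denoted $E(\kappa)$.
For $\kappa'$ critical, $I(\kappa,\kappa')$ is the subset where $\beta_l=\kappa'$.
\end{definition}

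For a block $B$, we order the set $Q_B=\{\emptyset\}\cup(B\times B)$ by
\[
(\alpha,\beta)\leq(\alpha',\beta')\iff\alpha\leq\alpha'\text{ and }\beta\geq\beta',
\qquad
\emptyset<(\alpha,\beta)\iff\alpha\geq\beta .
\]
If $B$ is critical, $Q_B$ is a chain with two elements.
If $B=\{\sigma<\tau\}$, it is the face poset of a bigon, with vertices $\emptyset$ and $(\sigma,\tau)$, edges $(\sigma,\sigma)$ and $(\tau,\tau)$, and $2$-cell $(\tau,\sigma)$.

An itinerary visits the blocks in their order.
It is therefore an element of $\prod_{B\neq\{\kappa\}}Q_B$, with coordinate $\emptyset$ at the blocks it does not visit.
We give $E(\kappa)$ the induced order.
It is a lower set of the product: an itinerary remains one if we lower an entry, raise an exit or delete a pair $(\eta,\eta)$.
In particular, these three moves generate the order.

\subsection{The combinatorial flow category}
Let $\F_V$ be the category whose objects are the critical simplices, indexed by their dimensions, with $\F_V(\kappa,\kappa')=|I(\kappa,\kappa')|$ and with products induced by concatenation.

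\begin{remark}
This is Nanda's discrete flow category \cite{Nanda}, each poset being replaced by its order complex.
His morphisms are words in the relations $\eta>\eta'$ and in the inverses of the matched relations, and the reduced words are the itineraries.
His order is generated by the insertion of a simplex in a descending step, which undoes one of our three moves.
\end{remark}

Nanda proposed to call a matching Morse--Smale when its morphism spaces are manifolds of the expected dimension.
On a simplicial complex this always holds, if boundaries are allowed.
Compare with \cite{Hem}, \cite{Bleau} and with handle cancellation in flow categories \cite{JLS}.

\begin{theorem}\label{theo:discrete}
For every Morse matching $V$ on a simplicial complex, $\F_V$ is a flow category.
If $\dim\kappa=\dim\kappa'+1$, then $\F_V(\kappa,\kappa')$ is the set of $V$-paths from hyperfaces of $\kappa$ to $\kappa'$.
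\end{theorem}

\begin{proof}
Let $\kappa\neq\kappa'$, $I=I(\kappa,\kappa')$ and $\gamma\in I$.
We say that $\gamma$ is broken if some $B_i$ with $0<i<l$ is critical.
The link of the vertex $\gamma$ in $|I|$ is $|I_{<\gamma}|*|I_{>\gamma}|$.

The poset $I_{\leq\gamma}$ is the product of the $(Q_{B_i})_{\leq(\alpha_i,\beta_i)}$ for $0<i<l$.
Without its greatest element, the $i$-th factor is a sphere of dimension $\dim\alpha_i-\dim\beta_i\in\{-1,0,1\}$ if $B_i$ is a pair, and is a point if $B_i$ is critical.

An itinerary $\gamma'\geq\gamma$ is obtained, in a unique way, by inserting a descending chain strictly between $\beta_{i-1}$ and $\alpha_i$ for each $i$, and then recording the first and the last simplex met in each block.
Hence $I_{\geq\gamma}$ is the product, for $1\leq i\leq l$, of the posets of possibly empty chains of the open intervals between $\alpha_i$ and $\beta_{i-1}$.
Such an interval is the proper part of a Boolean lattice.
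Without its least element, the $i$-th factor is thus a PL sphere of dimension $\dim\beta_{i-1}-\dim\alpha_i-2$.

By (P2), $|I_{>\gamma}|$ is a PL sphere, and $|I_{<\gamma}|$ is a PL ball or a PL sphere according as $\gamma$ is broken or not.
So $|I|$ is a PL manifold of dimension
\begin{equation}\label{eq:dimension}
\sum_{i=1}^{l-1}(\dim\alpha_i-\dim\beta_i+1)+\sum_{i=1}^{l}(\dim\beta_{i-1}-\dim\alpha_i-1)=\dim\kappa-\dim\kappa'-1 .
\end{equation}

Let $z$ be a point of an open simplex $\gamma_0<\cdots<\gamma_k$ of $|I|$.
If $\gamma_0$ is not broken, it is an interior vertex and $z$ is interior.
If $\gamma_0$ is broken, the sphere $|I_{>\gamma_0}|$ lies in the boundary of the link of $\gamma_0$, so $z\in\partial|I|$.
Now the itineraries which visit a critical simplex $\kappa''$ form an upper set, identified with $I(\kappa,\kappa'')\times I(\kappa'',\kappa')$ by concatenation.
Thus $z$ factors through $\kappa''$ exactly when $\gamma_0$ visits $\kappa''$, and then in only one way.
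It follows that the decomposable points are the boundary points, and that cutting at all the critical simplices of $\gamma_0$ gives the unique factorization of $z$.

The terms on the left of \eqref{eq:dimension} are non-negative.
If $\dim\kappa=\dim\kappa'+1$, they all vanish, which means that $\alpha_1,\ldots,\alpha_l$ is a $V$-path from a hyperface of $\kappa$ and that $\beta_i=V(\alpha_i)$ for $0<i<l$.
\end{proof}

In this last case, once the simplices are oriented, the \emph{sign} of $\gamma$ is
\begin{equation}\label{eq:sign}
[\beta_0:\alpha_1]\prod_{i=1}^{l-1}\big(-[\beta_i:\alpha_i]\,[\beta_i:\alpha_{i+1}]\big),
\end{equation}
where brackets are incidence numbers.
The differential of Forman's combinatorial Thom-Smale complex is obtained by adding these signs.

\section[Smooth and discrete flow categories]{Relation between smooth and discrete flow categories}\label{section:relation}

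Let $f$ be a Morse function on a closed smooth manifold $M$.
By a \emph{gradient} of $f$ we mean a smooth vector field $v$ such that $v(f)>0$ outside the critical points, and which is the gradient of $f$ for some Riemannian metric near them.
This includes Riemannian gradients and the gradient-like fields of \cite{Milnor} and \cite{Gallais}.
We follow the flow of $\xi=-v$.
The unstable manifold of a critical point $p$ for $\xi$ is called its descending manifold and is denoted $W(p)$.
The gradient is \emph{Morse--Smale} if stable and unstable manifolds are transverse.
It then has a flow category $\F_v$, whose definition is recalled below.

\begin{theorem}[Realization of the flow category]\label{theo:main}
Let $M$ be a closed smooth manifold, $v$ a Morse--Smale gradient of a Morse function $f$ on $M$, and $T$ any $C^1$-triangulation of $M$.
There is an integer $r_0$ such that, for every $r\geq r_0$, there exist a Morse matching $V$ on the $r$-th barycentric subdivision $\sd^rT$ and a homeomorphism $h:|\sd^rT|\to M$ with the following properties:
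\begin{enumerate}
\item for each critical point $p$, the set $h^{-1}(W(p))$ is a union of blocks of open simplices; it contains exactly one critical simplex $\sigma_p$, and $\dim\sigma_p=\ind p$,
\item there are homeomorphisms $\F_V(\sigma_p,\sigma_q)\to\F_v(p,q)$, for all $p$ and $q$, which form an isomorphism of flow categories,
\item if the $W(p)$ are oriented and the $\sigma_p$ are oriented accordingly, then for $\ind p=\ind q+1$ this isomorphism is a sign-preserving bijection between $V$-paths and trajectories; in particular, it identifies the two Thom-Smale complexes.
\end{enumerate}
\end{theorem}

The homeomorphism $h$ is not claimed to be the triangulating map of $T$.

\subsection{The smooth flow category}
A \emph{broken trajectory} from $p$ to $q$ is a finite sequence of non-constant orbits of $\xi$ leading from $p$ to $q$ through critical points.
We identify it with the closure of the union of these orbits.
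The set $\F_v(p,q)$ of broken trajectories carries the Hausdorff metric, and the product is concatenation.

Let $\Wb(p)$ be the set of pairs $z\cdot u$ with $z\in\F_v(p,q)$ and $u\in W(q)$, where $q$ is any critical point, possibly $p$.
We identify $z\cdot u$ with the compact arc which follows $z$ and then descends from $q$ to $u$, and we use the Hausdorff metric again.
Thus $W(p)\subset\Wb(p)$, and there are continuous maps
\[
\pi:\Wb(p)\to M,\quad \pi(z\cdot u)=u,\qquad\text{and}\qquad \F_v(p,q)\times\Wb(q)\hookrightarrow\Wb(p).
\]
It is classical that these spaces are compact manifolds with boundary (see \cite{Qin}, \cite{Wehrheim}); we shall reconstruct their charts in a tame setting.

If $\ind p=\ind q+1$ and $z\in\F_v(p,q)$, then $z\cdot W(q)$ is open in $\partial\Wb(p)$.
The \emph{sign} of $z$ is $+1$ if the orientation of $W(q)$ is the boundary orientation, and $-1$ otherwise.
This is the sign used in the Thom-Smale complex \cite{Qin}.
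Other conventions differ by a factor depending only on the index, which can be absorbed in the orientations of the $\sigma_p$.

A \emph{topological equivalence} between two vector fields is a homeomorphism sending oriented orbits to oriented orbits.
It preserves all the above structures.
In proving Theorem \ref{theo:main}, we may therefore replace $\xi$ by a topologically equivalent field on $M$.

\subsection{A tame model}
The word \emph{definable} refers to the o-minimal structure $\R_{\mathrm{an,exp}}$, generated by the restricted analytic functions and the exponential \cite{DMM}.
We use the following theorems.
\begin{enumerate}
\item[(T1)] \cite[Chapter 8]{Dries} A compact definable set has a definable triangulation in which finitely many given definable subsets are unions of open simplices.
\item[(T2)] (Shiota \cite{Shiota}.) If two compact polyhedra, each with a finite family of compact subpolyhedra, are definably homeomorphic, then they are PL homeomorphic, with their families.
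\end{enumerate}
A \emph{definable ball} is a set definably homeomorphic to a simplex.
By (T2), a polyhedron which is a definable ball is a PL ball.
Moreover, if a point $u$ of a compact polyhedron $Y$ has a neighbourhood which is a definable ball, then $Y$ is a PL manifold near $u$.
To see this, triangulate $Y$ again so that $u$ and the ball are subcomplexes, and apply (T2) to the ball and to the pair $(Y,u)$.

The use of Siegel's theorem to obtain definable flows is taken from Nicolaescu \cite{Nicolaescu}.

\begin{lemma}\label{lemma:analytic}
Up to topological equivalence and a change of $f$, we may assume that
\begin{enumerate}
\item $M$ is an analytic submanifold of a Euclidean space, and $f$ and $\xi$ are analytic,
\item $\xi$ is Morse--Smale, $\xi(f)<0$ outside the critical points, and the critical values are distinct,
\item each critical point has an analytic chart in which the flow is $(x,y)\mapsto(e^{tA}x,e^{-tA'}y)$, where $A$ and $A'$ are diagonal with entries greater than $1$.
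\end{enumerate}
\end{lemma}

\begin{proof}
By Whitney's theorem, $M$ is diffeomorphic to an analytic submanifold of a Euclidean space.
At a critical point, the linear part of $\xi$ is diagonalizable with non-zero real eigenvalues $\lambda_1,\ldots,\lambda_n$.
Almost every real $n$-tuple satisfies Siegel's condition: for some $C,\nu>0$, we have $|\sum_i k_i\lambda_i-\lambda_j|\geq C|k|^{-\nu}$ for all $j$ and all $k\in\mathbb N^n$ with $|k|\geq2$.
We perturb $\xi$ and $f$ near the critical points, without moving these points, so that this condition holds and the critical values are distinct.
We then approximate $\xi$ in the $C^1$ topology and $f$ in the $C^2$ topology by analytic objects with the same $1$-jets at the critical points.
Polynomial approximation, followed for $\xi$ by orthogonal projection to $TM$, does this.

Initially $\xi(f)\leq-c\,d^2$, where $c>0$ and $d$ is the distance to the critical set.
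The perturbations change $\xi(f)$ by at most a small multiple of $d^2$, so it stays negative where $d>0$.
A field which is $C^1$-close enough to a Morse--Smale field is Morse--Smale and topologically equivalent to it \cite{Palis}, \cite{PalisSmale}.
By Siegel's theorem \cite{Siegel}, the new field is analytically linearizable at each zero.
It remains to multiply it by a large constant.
\end{proof}

From now on $\xi$ is as in Lemma \ref{lemma:analytic}, and we write $\F$ for $\F_v$.

\begin{proposition}\label{prop:tame}
The spaces $\F(p,q)$ and $\Wb(p)$ are compact definable sets, and the products and the maps $\pi$ are definable.
Moreover,
\begin{enumerate}
\item $\F$ is a flow category, and each $\F(p,q)$ is definably homeomorphic to a PL manifold,
\item $\Wb(p)$ is a definable ball with interior $W(p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: definability.}
After rescaling, the charts contain disjoint compact boxes $\{|x|\leq1,|y|\leq1\}$.
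By compactness, an orbit segment of duration $1$ which is not contained in a box lowers $f$ by at least a fixed positive amount.
So every orbit segment is a concatenation of a bounded number of segments, each of duration at most $1$ or contained in a box.
Segments of the first kind are described by restricted analytic functions, and those of the second kind by the charts and the exponential.
Hence the flow $\R\times M\to M$ is definable, and so are the stable and unstable manifolds.
Following the flow from $(e^{-tA}x,0)$ for a large time $t$ gives a definable homeomorphism $\R^{\ind p}\to W(p)$.

Choose a regular value $a_j$ between any two consecutive critical values.
An element $z\cdot u$ of $\Wb(p)$ is determined by $u$ and by its points at the heights $\max(a_j,f(u))$, for $a_j<f(p)$.
These data embed the compact space $\Wb(p)$, and its subspace $\F(p,q)=\pi^{-1}(q)$, in a power of $M$.
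The images, the products and $\pi$ are defined by first order formulas involving $f$ and the flow.

\textbf{Step 2: charts.}
We follow the usual construction (compare \cite{Wehrheim}).
Consider an element of $\F(p,q)$ which passes through $p=p_0,p_1,\ldots,p_{l+1}=q$.
A segment which crosses the box of $p_i$ in time $-\log\rho_i$ goes from $(\rho_i^{A_i}x_i,y_i)$ to $(x_i,\rho_i^{A'_i}y_i)$, where $|x_i|=|y_i|=1$.
The value $\rho_i=0$ describes the segments broken at $p_i$.
The nearby elements of $\F(p,q)$ are thus parametrized by the solutions of
\begin{equation}\label{eq:gluing}
H_i\big(x_i,\rho_i^{A'_i}y_i\big)=\big(\rho_{i+1}^{A_{i+1}}x_{i+1},y_{i+1}\big),\qquad 0\leq i\leq l .
\end{equation}
Here $H_i$ is the analytic holonomy from the hypersurface $|x|=1$ near $p_i$ to the hypersurface $|y|=1$ near $p_{i+1}$; we set $\rho_0=\rho_{l+1}=0$ and omit the unknowns $y_0$ and $x_{l+1}$.

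Since the exponents exceed $1$, these equations extend, using $|\rho_i|$, to definable $C^1$ equations near $\rho=0$.
At $\rho=0$, the $i$-th equation involves only $(x_i,y_{i+1})$, and it has maximal rank in these variables by the Morse--Smale condition.
By the implicit function theorem, $\rho_1,\ldots,\rho_l$ and some of the other coordinates form a definable chart with values in $[0,1)^l\times\R^{\ind p-\ind q-1-l}$.
The decomposable elements are those where some $\rho_i$, $1\leq i\leq l$, vanishes.
Together with (T1) and (T2), this proves (1).

For a point $z\cdot u$ of $\Wb(p)$ with $u\in W(q)$ and $q\neq p$, we first move the endpoint backwards by a fixed time, so that it lies inside the box of $q$.
A segment which enters this box and stops there goes from $(\rho^Ax,y)$ to $(x,\rho^{A'}y)$ with $|x|<1$ and $|y|=1$.
So we use \eqref{eq:gluing} again, with $\rho_{l+1}\geq0$ and $x_{l+1}$ as additional free parameters.
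It follows that $\Wb(p)$ is definably homeomorphic to a PL manifold, with interior $W(p)$.

\textbf{Step 3: $\Wb(p)$ is a ball.}
We may suppose $k=\ind p>0$.
Attach a cone to the boundary of this PL manifold.
By means of a collar, the complement of the apex is definably homeomorphic to $W(p)$, hence to $\R^k$.
The whole polyhedron is then definably homeomorphic to $S^k$, so it is a PL sphere by (T2).
The complement of the open star of the apex is a PL ball by Newman's theorem \cite[Corollary 3.13]{RS}.
\end{proof}

\subsection{Cell decompositions}
We call a regular cell decomposition \emph{definable} if its closed cells are definable balls.
We fix a metric on each $\F(p,q)$.

\begin{lemma}\label{lemma:cells}
For every $\delta>0$, the spaces $\F(p,q)$ have definable regular cell decompositions $P(p,q)$, with cells of diameter less than $\delta$, such that a product of cells is a cell.
There are homeomorphisms $|P(p,q)|\to\F(p,q)$ which commute with products and send each $|P(p,q)_{\leq m}|$ onto the closed cell $\overline m$.
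\end{lemma}

\begin{proof}
We use induction on $\ind p-\ind q$, the case of a finite set being clear.
By unique factorization, the products of interior cells already constructed form a definable regular decomposition of $\partial\F(p,q)$.
Its cells $c$ are as small as we wish if the previous decompositions are fine enough.
Choose a thin definable collar $\partial\F(p,q)\times[0,1]$, with the boundary at $0$.
Triangulate the complement of $\partial\F(p,q)\times[0,1)$ finely, so that each $c\times\{1\}$ is a union of open simplices.
The cells $c$, the cells $c\times(0,1)$ and these open simplices form $P(p,q)$.

On the subcomplexes $|P(p,p')\times P(p',q)|$ we take the product homeomorphisms.
They agree on the overlaps, which are triple products.
We extend over the interior cells by coning, in order of increasing dimension.
\end{proof}

We fix such decompositions, with $P(p,p)=\{1\}$.
The faces of a product $mm'$ are the products of a face of $m$ and a face of $m'$.

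We now cut $M$ into cells, in the spirit of the reconstruction of $M$ in \cite{CJS}.
By Proposition \ref{prop:tame}, we can write definably
\[
\Wb(p)=\big(\partial\Wb(p)\times[0,1]\big)\cup D_p ,
\]
where $\partial\Wb(p)$ is at $0$ and $D_p$ is a ball with boundary $\partial\Wb(p)\times\{1\}$.
By induction on $\ind p$, we define
\begin{itemize}
\item the cells of $\partial\Wb(p)$: they are the sets $m\cdot x$, where $q\neq p$, $m\in P(p,q)$ and $x$ is a cell of $W(q)$,
\item the cells of $W(p)$: they are $\Int D_p$ and the sets $c\times\{1\}$ and $c\times(0,1)$, where $c$ is a cell of $\partial\Wb(p)$.
\end{itemize}
The closure in $\Wb(p)$ of each of these cells is an embedded product of balls and a union of cells.
So we obtain a regular decomposition of $\Wb(p)$.
The cells of all the $W(p)$ form a partition $X$ of $M$.
We write $s(x)=p$ if $x\subset W(p)$.
The cells of $\Wb(p)$ are then the $m\cdot x$ with $x\in X$ and $m\in P(p,s(x))$.

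\begin{proposition}\label{prop:X}
The partition $X$ is a definable regular cell decomposition of $M$.
For $x\geq y$ in $X$, there is a cell $\mu(x,y)\in P(s(x),s(y))$ such that, in every $\Wb(p)$,
\begin{equation}\label{eq:order}
m\cdot x\geq m'\cdot y\iff x\geq y\ \text{ and }\ m\,\mu(x,y)\geq m' .
\end{equation}
If $x\geq y\geq y'$, then
\begin{equation}\label{eq:lax}
\mu(x,y)\,\mu(y,y')\leq\mu(x,y').
\end{equation}
\end{proposition}

\begin{proof}
A cell $x$ is given by distinct critical points $s(x)=p_0,\ldots,p_l$, cells $m_i\in P(p_{i-1},p_i)$, and sets $J_i$ equal to $\{1\}$ or $[0,1]$.
For $t_i\in J_i$, $z_i\in\overline m_i$ and $u\in D_{p_l}$, define points $\chi_j\in\Wb(p_j)$ by
\[
\chi_l=u,\qquad \chi_{j-1}=(z_j\cdot\chi_j,\,t_j)\in\partial\Wb(p_{j-1})\times[0,1].
\]
Then $\chi_0$ is a homeomorphism from $\prod_i(J_i\times\overline m_i)\times D_{p_l}$ onto the closure $\widetilde x$ of $x$ in $\Wb(p_0)$.
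The closure of $x$ in $M$ is $\overline x=\pi(\widetilde x)$.
It is a union of cells, because $\pi(m\cdot y)=y$.

Let $j\geq0$ be the largest integer with $t_1=\cdots=t_j=0$.
Then $\chi_j\in W(p_j)$ and
\begin{equation}\label{eq:forget}
\chi_0=(z_1\cdots z_j)\cdot\chi_j,\qquad\pi(\chi_0)=\chi_j .
\end{equation}
So $\pi\circ\chi_0$ forgets $z_1,\ldots,z_j$ and nothing else.
Identify the $\overline m_i$ and $D_{p_l}$ definably with Euclidean unit balls.
The map $(t,z,u)\mapsto(t,w,u)$, where $w_i=(t_1+\cdots+t_i)z_i$, has the same fibres as $\pi\circ\chi_0$.
Hence $\overline x$ is definably homeomorphic to the compact convex set
\[
\{(t,w,u)\ :\ t_i\in J_i,\ |w_i|\leq t_1+\cdots+t_i,\ |u|\leq1\},
\]
and $x$ corresponds to its relative interior.
This proves the first assertion.

If $y\leq x$, then $s(y)=p_j$ for a unique $j$, and we set $\mu(x,y)=m_1\cdots m_j$.
By \eqref{eq:forget}, the cells of $\widetilde x$ are the $m'\cdot y$ with $y\leq x$ and $m'\leq\mu(x,y)$.
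The closure of $m\cdot x$ is $\overline m\cdot\widetilde x$, which gives \eqref{eq:order}.
Finally $x\geq\mu(x,y)\cdot y\geq\mu(x,y)\mu(y,y')\cdot y'$, which gives \eqref{eq:lax}.
\end{proof}

\subsection{Adapted matchings}
\begin{definition}
An \emph{adapted pair} $(L,V)$ consists of a definable triangulation $L$ of $M$ and a Morse matching $V$ on $L$ such that
\begin{enumerate}
\item each cell of $X$ is a union of open simplices,
\item each block lies in a single $W(p)$,
\item each $W(p)$ contains exactly one critical simplex $\sigma_p$, which is a top-dimensional simplex of $D_p$.
\end{enumerate}
\end{definition}

As in \cite{BenedettiSmoothing}, the matching will come from shellings.
A triangulated PL ball becomes shellable after finitely many derived subdivisions \cite{AB}, and stays so after further ones \cite{BjornerShell}.
A shellable ball with one top-dimensional simplex removed collapses onto its boundary \cite{BenedettiBoundary}.

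\begin{proposition}\label{prop:adapted}
Let $T$ be a $C^1$-triangulation of $M$.
For every large enough $r$, there is an adapted pair $(L,V)$ with $L$ isomorphic to $\sd^rT$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the triangulation.}
Approximate the triangulating map $|T|\to M$, in the $C^1$ sense, by a PL map to the ambient Euclidean space \cite[Theorem 9.6]{Munkres}, and compose with the analytic nearest point retraction onto $M$.
If the approximation is close enough, the result is an embedding \cite[Theorem 8.8]{Munkres}, and it is onto by invariance of domain.
So $|T|$ is definably homeomorphic to $M$.
By (T1), $M$ has a definable triangulation $K$ compatible with $X$, and by (T2), $|T|$ is PL homeomorphic to $|K|$.
We thus have a definable identification of $|T|$ with $M$ for which the closed cells of $X$ are subpolyhedra.
They are PL balls by (T2).

Finitely many subpolyhedra of $|T|$ are subcomplexes of some iterated derived subdivision of $T$, for a suitable choice of the new vertices \cite[Chapter 1]{Zeeman}.
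An $r$-th derived subdivision is isomorphic to $\sd^rT$.
Hence, for all large $r$, there is a definable triangulation $L\cong\sd^rT$ in which every closed cell of $X$ is a shellable ball.

\textbf{Step 2: the matching.}
For each $x\in X$, a collapse gives a Morse matching of the open simplices contained in $x$, with a single critical simplex $x^*$, of dimension $\dim x$.

Let $x=c\times(0,1)$, $y=c\times\{1\}$ and $k=\dim x$.
Consider on $\overline x$ the union of the matchings of $x$ and $y$.
It is a Morse matching, since a path which leaves $x$ cannot return.
There is exactly one path from a hyperface of $x^*$ to $y^*$.
Indeed, $y^*$ is a face of exactly one $k$-simplex of $x$.
If this simplex is not $x^*$, it is matched with an interior hyperface, which is a face of exactly one other $k$-simplex of $x$, and so on.
There being no closed path, this backward search ends at $x^*$.
Reversing the path \cite[Theorem 11.1]{Forman} gives a Morse matching of the simplices of $x\cup y$ with no critical simplex.

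Let $V$ be the union of these matchings and of those of the cells $\Int D_p$.
List the $W(p)$ by decreasing index.
Within $W(p)$, list $\Int D_p$ first, and then the sets $c\times(0,1]$ by decreasing dimension.
The faces of a simplex lie in the same item of the list or in later ones.
A closed $V$-path would therefore stay in one item, so there is none.
The critical simplices are the $\sigma_p=(\Int D_p)^*$.
\end{proof}

\subsection{The comparison functor}
Let $(L,V)$ be any adapted pair.
For a simplex $\eta$, let $\hat\eta$ be the cell of $X$ containing its interior.
We set $s(\eta)=s(\hat\eta)$ and, for $\eta\geq\eta'$, $\mu(\eta,\eta')=\mu(\hat\eta,\hat\eta')$.
For an itinerary $\gamma$ from $\sigma_p$, define
\[
\Phi(\gamma)=\mu(\beta_0,\alpha_1)\,\mu(\beta_1,\alpha_2)\cdots\mu(\beta_{l-1},\alpha_l)\in P(p,s(\beta_l)).
\]
The product makes sense because $s(\alpha_i)=s(\beta_i)$.
Clearly $\Phi$ sends concatenations to products.

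\begin{theorem}\label{theo:comparison}
The map $\Phi:I(\sigma_p,\sigma_q)\to P(p,q)$ reverses the order, and the preimage of $P(p,q)_{\geq m}$ is contractible for every cell $m$.
\end{theorem}

We fix $p$.
As in \cite{NTT}, we shall apply (P1) to paths with a free end; the new point is to keep track of the cell $\Phi(\gamma)$ as well.
Let $R$ be the poset of pairs $(m,\eta)$ with $\eta\in L$ and $m\in P(p,s(\eta))$, where
\[
(m',\eta')\geq(m,\eta)\iff \eta'\geq\eta\ \text{ and }\ m'\mu(\eta',\eta)\geq m .
\]
By \eqref{eq:order}, the last condition means that $m'\cdot\hat\eta'\geq m\cdot\hat\eta$ in $\Wb(p)$.
If $\eta$ lies in the block $B$, we set
\[
U(m,\eta)=\{(m',\eta')\in R\ :\ (m',\eta')\geq(m,\eta),\ \eta'\notin B\}.
\]
This is an upper set of $R$, and it involves only blocks which precede $B$.

\begin{lemma}\label{lemma:local}
If $(m,\eta)\in R$ and $\eta\neq\sigma_p$ is the smallest simplex of its block $B$, then $U(m,\eta)$ is contractible.
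\end{lemma}

\begin{proof}
\textbf{Case 1: $s(\eta)=p$.}
Then $B=\{\eta<\tau\}$, and $U(1,\eta)$ is the poset of the simplices $\eta'>\eta$ of $W(p)$ other than $\tau$.
The set $W(p)$ is open in the subcomplex $\pi(\Wb(p))$ and definably homeomorphic to a Euclidean space.
So the link of $\eta$ in this subcomplex is a PL sphere.
Our poset is the face poset of this link with one vertex removed.
It has the homotopy type of a sphere minus a point.

\textbf{Case 2: $s(\eta)\neq p$.}
Let $R^\circ=\{(1,\theta):s(\theta)=p\}\subset R$.
We claim that $R^\circ\cap R_{\geq u}$ is contractible for every $u=(m',\eta')\in R$.
Let $Y$ be the poset of the cells $x\subset W(p)$ with $x\geq m'\cdot\hat\eta'$ in $\Wb(p)$.
It is contractible by Lemma \ref{lemma:star}, applied to $\Wb(p)$.
The poset $R^\circ\cap R_{\geq u}$ consists of the simplices $\theta\geq\eta'$ with $\hat\theta\in Y$, and it maps to $Y$ by $\theta\mapsto\hat\theta$.
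For $x\in Y$, the preimage of $Y_{\leq x}$ is an upper set of the triangulated ball $\overline x$.
It consists of simplices $\geq\eta'$, and contains all those which are interior to this ball.
So it is contractible by Lemma \ref{lemma:star}, and the claim follows from (P1).

By the claim and (P1), the inclusion $R^\circ\cap U\to U$ is a homotopy equivalence for every upper set $U$ of $R$.
Since $B$ is disjoint from $W(p)$, we have $R^\circ\cap U(m,\eta)=R^\circ\cap R_{\geq(m,\eta)}$, which is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:comparison}]
Define $\omega:E(\sigma_p)\to R$ by $\omega(\gamma)=(\Phi(\gamma),\beta_l)$.
Going up by a covering relation of $E(\sigma_p)$ either inserts a simplex in a descending step, or continues the itinerary to a face of $\beta_l$.
In the first case $\omega$ does not increase, by \eqref{eq:lax}; in the second it decreases, by definition of $R$.
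Here we use that $\mu=1$ inside a block.
So $\omega$ reverses the order, and so does $\Phi$ on $I(\sigma_p,\sigma_q)$.

We prove that $E_{m,\eta}=\omega^{-1}(R_{\geq(m,\eta)})$ is contractible for all $(m,\eta)\in R$, by induction on the position of the block $B$ of $\eta$.
If $\eta=\sigma_p$, it contains only the empty itinerary.
Otherwise, put $G_\alpha=\omega^{-1}(U(m,\alpha))$ for $\alpha\in B$.
By the induction hypothesis and (P1), $G_\alpha$ is homotopy equivalent to $U(m,\alpha)$.
By Lemma \ref{lemma:local}, it is contractible when $\alpha$ is the smallest simplex of $B$.

An itinerary of $E_{m,\eta}$ visits no block later than $B$.
Separating its coordinate in $Q_B$ from the earlier ones, we get
\begin{equation}\label{eq:decomposition}
E_{m,\eta}=\big(G_\eta\times\{\emptyset\}\big)\ \cup\bigcup_{\alpha,\beta\in B,\ \beta\geq\eta}G_\alpha\times\{(\alpha,\beta)\},
\end{equation}
with the product order.
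If $\eta$ is critical, this is $G_\eta\times Q_B$, which is contractible.

Suppose that $B=\{\sigma<\tau\}$.
Then $G_\tau$ is a lower set of $G_\sigma$.
Let $e_\sigma$ and $e_\tau$ be the closed edges $(\sigma,\sigma)$ and $(\tau,\tau)$ of the bigon $|Q_B|$, and let $o$ be its vertex $(\sigma,\tau)$.
By \eqref{eq:decomposition},
\begin{align*}
|E_{m,\tau}|&=\big(|G_\sigma|\times\{o\}\big)\cup\big(|G_\tau|\times e_\tau\big),\\
|E_{m,\sigma}|&=\big(|G_\sigma|\times e_\sigma\big)\cup\big(|G_\tau|\times|Q_B|\big).
\end{align*}
The bigon deformation retracts onto $e_\sigma$, and each edge onto $o$.
So both spaces deformation retract onto the contractible space $|G_\sigma|\times\{o\}$.
This completes the induction.

Finally, for $q\neq p$ and $B=\{\sigma_q\}$, the preimage of $P(p,q)_{\geq m}$ in $I(\sigma_p,\sigma_q)$ is $G_{\sigma_q}\times\{(\sigma_q,\sigma_q)\}$, which we have shown to be contractible.
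\end{proof}

\subsection{From small equivalences to isomorphisms}
Let $N$ be a metric space.
A map $\varphi:N'\to N$ is a \emph{$\delta$-equivalence} if there are a map $g:N\to N'$ and homotopies $\varphi g\simeq\mathrm{id}$ and $g\varphi\simeq\mathrm{id}$ such that the tracks of the first, and the images by $\varphi$ of the tracks of the second, have diameter less than $\delta$.
We use two theorems about a closed topological manifold $\Sigma$ with a fixed metric.
\begin{enumerate}
\item[(C1)] ($\alpha$-approximation.) For every $\varepsilon>0$, there is $\delta>0$ such that every $\delta$-equivalence from a closed manifold of the same dimension to $\Sigma$ is $\varepsilon$-close to a homeomorphism.
\item[(C2)] \cite[Theorem 5.1]{EK} Let $C\subset O\subset\Sigma$, with $C$ compact and $O$ open. For every $\varepsilon>0$, every embedding $O\to\Sigma$ close enough to the inclusion agrees on $C$ with a homeomorphism of $\Sigma$ which is $\varepsilon$-close to the identity.
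\end{enumerate}
Statement (C1) is due to Chapman and Ferry \cite{CF} in dimension at least $5$, to Ferry and Weinberger \cite{FW} and independently to Au in dimension $4$, and to Jakobsche \cite{Jakobsche2}, \cite{Jakobsche3} in dimensions $2$ and $3$.
In dimension $3$ it relies on the Poincar\'e conjecture, proved by Perelman.
It is elementary in dimensions $0$ and $1$.
We derive the version with boundary that we need.

\begin{lemma}\label{lemma:relative}
Let $N$ be a compact manifold with a metric, and let $\varepsilon>0$.
There is $\delta>0$ with the following property.
Let $N'$ be a compact manifold of the same dimension, $\varphi:N'\to N$ a $\delta$-equivalence, and $h_0:\partial N'\to\partial N$ a homeomorphism $\delta$-close to $\varphi|_{\partial N'}$.
Then $h_0$ extends to a homeomorphism $N'\to N$ which is $\varepsilon$-close to $\varphi$.
\end{lemma}

\begin{proof}
The words small and close refer to bounds which depend only on $N$ and $\delta$, and tend to $0$ with $\delta$.
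Sizes in $N'$ are measured through $\varphi$.

As $N$ is a compact ANR, there is a small homotopy from $\varphi|_{\partial N'}$ to $h_0$.
A homotopy of the restriction of a map to the boundary extends by means of a collar, and the extension stays small if the collar is thin.
So we may assume that $\varphi|_{\partial N'}=h_0$.
Then $\varphi$ is a homotopy equivalence relative to the boundaries \cite[Proposition 0.19]{Hatcher}.
The proof given there uses a fixed number of homotopy extensions, compositions and concatenations, and each of these keeps homotopies small.
Thus $\varphi$ has a homotopy inverse extending $h_0^{-1}$, with small homotopies which are stationary on the boundaries.

Let $N_+=N\cup(\partial N\times[0,1])$ be obtained by adding an exterior collar.
Let $\Sigma$ be the closed manifold obtained by gluing a second copy $C$ of $N$ along $\partial N\times\{1\}$.
Define $N'_+$ and $\Sigma'$ by replacing the first copy of $N$ by $N'$, attached by $h_0$.
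The map $\varphi\cup\mathrm{id}:\Sigma'\to\Sigma$ is a small equivalence.
By (C1), it is close to a homeomorphism $H$.
On $\Sigma'-N'=\Sigma-N$, the embedding $H$ is close to the inclusion.
By (C2), we may assume that $H$ is the identity on $C$.
It then restricts to a homeomorphism $N'_+\to N_+$ fixing $\partial N\times\{1\}$.

The retractions $N_+\to N$ and $N'_+\to N'$ which collapse the collars are uniform limits of homeomorphisms $k$ and $k'$ which agree with them on $\partial N\times\{1\}$.
For good enough approximations, $kHk'^{-1}$ is close to $\varphi$, and it extends $h_0$.
\end{proof}

\begin{proposition}\label{prop:rigidity}
Let $\F$ be a flow category with metrics on its morphism spaces.
There is $\delta>0$ with the following property.
Let $\F'$ be a flow category with the same objects and indices, and let $\varphi:\F'\to\F$ be a functor which fixes the objects and is a $\delta$-equivalence on each morphism space.
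Then there is an isomorphism $\F'\to\F$ which agrees with $\varphi$ on the objects and on the zero-dimensional morphism spaces.
\end{proposition}

\begin{proof}
We show by induction on $d$ that, for every $\varepsilon>0$ and every small enough $\delta$, the maps $\varphi:\F'(p,q)\to\F(p,q)$ with $\ind p-\ind q\leq d$ are $\varepsilon$-close to homeomorphisms $\psi$ commuting with products.
For $d=1$, they are homotopy equivalences of finite sets, and we take $\psi=\varphi$.

Let $\ind p-\ind q=d>1$.
Define $h_0:\partial\F'(p,q)\to\partial\F(p,q)$ by $h_0(zz')=\psi(z)\psi(z')$.
By unique factorization, it is well defined and bijective.
It is continuous on each of the finitely many compact sets $\F'(p,p')\times\F'(p',q)$, so it is a homeomorphism.
Since $\varphi$ is a functor and the products of $\F$ are uniformly continuous, the induction hypothesis makes $h_0$ as close to $\varphi$ as we wish, for $\delta$ small enough independently of $\F'$.
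Lemma \ref{lemma:relative} extends it.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}
We take $\xi$ as in Lemma \ref{lemma:analytic}, and then $\delta$ as in Proposition \ref{prop:rigidity} for $\F=\F_v$.
We choose the decompositions of Lemma \ref{lemma:cells} with cells of diameter less than $\delta/2$, and we identify $|P(p,q)|$ with $\F(p,q)$.
We construct $X$.
For all large $r$, Proposition \ref{prop:adapted} gives an adapted pair $(L,V)$ with $L\cong\sd^rT$.
This proves (1).

By Theorem \ref{theo:discrete}, $\F_V$ is a flow category, and $\varphi=|\Phi|$ is a continuous functor $\F_V\to\F$.
We check that it is a $\delta$-equivalence on morphism spaces.
Write $P=P(p,q)$, $I=I(\sigma_p,\sigma_q)$, $S_m=|P_{\geq m}|$ and $S'_m=|\Phi^{-1}(P_{\geq m})|$.
The space $S_m$ is a cone, $S'_m$ is contractible by Theorem \ref{theo:comparison}, and $\varphi(S'_m)\subset S_m$.
As $S_m$ lies in the union of the closed cells containing $m$, its diameter is less than $\delta$.
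We apply the carrier lemma \cite[Lemma 10.1]{Bjorner} three times, and obtain
\begin{itemize}
\item a map $g:|P|\to|I|$ sending each simplex with least vertex $m$ into $S'_m$,
\item a homotopy $\varphi g\simeq\mathrm{id}$ which keeps such a simplex in $S_m$,
\item a homotopy $g\varphi\simeq\mathrm{id}$ which keeps each simplex of $|I|$ in $S'_m$, where $m$ is the least value of $\Phi$ on its vertices.
\end{itemize}
So $\varphi$ is a $\delta$-equivalence, and Proposition \ref{prop:rigidity} gives (2).

Let now $k=\ind p=\ind q+1$ and $\gamma\in I(\sigma_p,\sigma_q)$.
The isomorphism sends $\gamma$ to the trajectory $z=\Phi(\gamma)$.
The simplices $\beta_0,\ldots,\beta_{l-1}$ have dimension $k$ and lie in $\pi(\Wb(p))$, hence in $W(p)$.
Since \eqref{eq:sign} does not depend on the orientations of the non-critical simplices, we may orient them all as $W(p)$.
For $0<i<l$, the simplex $\alpha_i$ is a common hyperface of $\beta_{i-1}\neq\beta_i$ in the oriented manifold $W(p)$, so $[\beta_{i-1}:\alpha_i]=-[\beta_i:\alpha_i]$.
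The sign of $\gamma$ is therefore $[\beta_{l-1}:\sigma_q]$.

The cell of $X$ containing $\beta_{l-1}$ has $\Int D_q$ as a face.
By \eqref{eq:forget}, it is $(z\cdot\Int D_q)\times(0,1)$, and $\pi$ embeds its closure in $M$.
Hence $[\beta_{l-1}:\sigma_q]$ compares the orientation of $W(q)$ with the boundary orientation of $\Wb(p)$ along $z\cdot D_q$.
This is the sign of $z$, and (3) follows.
\qed

\begin{remark}
By \cite[Theorem 1.1]{Nanda}, and by the equivalence of the various nerves of a $2$-category \cite{CCG}, the classifying space of $\F_V$ is homotopy equivalent to $M$.
Theorem \ref{theo:main} transfers this to $\F_v$.
That conclusion is known (see \cite{CJS}, \cite{CalleLiu}, \cite{Fourel}); the idea of deducing it from discrete Morse theory was put forward in \cite{NTT}.
\end{remark}

\section{Optimal matchings with prescribed moduli spaces}\label{section:application}
A Morse matching is \emph{optimal} if it has the least possible number of critical simplices.
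On a product of two spheres, this number is at least four.
The following examples have no critical points of consecutive indices, so the Thom-Smale complex cannot tell them apart.

\begin{theorem}\label{theo:universal}
Let $N$ be a closed smooth manifold of dimension $d\geq1$ which bounds a compact parallelizable manifold.
Let $a\geq d+2$ and $b=a+d+1$, and let $T$ be a $C^1$-triangulation of $S^a\times S^b$.
For all large $r$, there is a Morse matching on $\sd^rT$ with exactly four critical simplices $\kappa_0,\kappa_a,\kappa_b,\kappa_{a+b}$, of the indicated dimensions, such that $|I(\kappa_b,\kappa_a)|$ is homeomorphic to $N$.
\end{theorem}

\begin{proof}
Let $f(x,y)=x_0+2y_0$, where $x_0$ and $y_0$ are the height functions of the two unit spheres, whose poles are denoted $\mathbf n$ and $\mathbf s$.
Besides its extrema, $f$ has the critical points $q=(\mathbf n,\mathbf s)$ and $p=(\mathbf s,\mathbf n)$, of indices $a$ and $b$ and of values $-1$ and $1$.
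The level $f^{-1}(0)$ is identified with $S^a\times S^{b-1}$ by projecting $y$ to the equator.
For the product metric, the descending manifold of $p$ meets this level in $\{\mathbf s\}\times S^{b-1}$, and the ascending manifold of $q$ meets it in $\{\mathbf n\}\times S^{b-1}$.

Since $a\geq d+2$, the parallelizable manifold bounded by $N$ embeds properly in the ball $D^b$ with trivial normal bundle.
The Pontryagin--Thom construction gives a null-homotopic smooth map $g:S^{b-1}\to S^a$ having $\mathbf n$ as a regular value, with $g^{-1}(\mathbf n)\cong N$.
The graph of $g$ is isotopic, through graphs, to $\{\mathbf s\}\times S^{b-1}$.
By isotopy extension and \cite[Lemma 4.7]{Milnor}, we can change the gradient in $f^{-1}(0,1/2)$ so that $W(p)$ meets $f^{-1}(0)$ in this graph.
The new gradient $v$ is Morse--Smale: the graph is transverse to $\{\mathbf n\}\times S^{b-1}$, and every other intersection between distinct critical points involves an open set.
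We have $\F_v(p,q)\cong g^{-1}(\mathbf n)\cong N$, and Theorem \ref{theo:main} applies.
\end{proof}

\begin{corollary}
The integer $r_0$ of Theorem \ref{theo:main} cannot be bounded in terms of $T$, $f$ and the Thom-Smale complex.
\end{corollary}

\begin{proof}
Take $d=2$, $a=4$ and $b=7$ in the proof above, and let $N$ run through the closed orientable surfaces, which bound handlebodies in $\R^3$.
We obtain infinitely many non-isomorphic flow categories for the same function $f$ on $S^4\times S^7$, all with zero Thom-Smale differential.
For fixed $r$, the complex $\sd^rT$ carries only finitely many matchings.
\end{proof}

\end{document}
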